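# A short proof of the adiabatic transition formula for a two-level system coupled to a boson reservoir

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joye, Merkli and Spehner computed the transition probability of a slowly driven two-level system with a weak, energy-conserving coupling to a free boson reservoir. We give a short, self-contained proof of their theorem. A commutator estimate replaces the analysis of the Dyson series, and the leading term reduces to a one-dimensional oscillatory integral. The proof treats all temperatures at once, assumes only that the reservoir correlation function is integrable, and gives a smaller error.

## 1. Setting and results

### The model

Let $\omega$ be a self-adjoint operator on a Hilbert space $\mathfrak h$, and let $g\in\mathfrak h$. Let $\mathcal F$ be the bosonic Fock space over $\mathfrak h$, with vacuum $\chi$. Scalar products are antilinear in the first argument. Put
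$$
H_R=d\Gamma(\omega),\qquad \phi(g)=\frac{a(g)+a^*(g)}{\sqrt2},\qquad
\gamma(\tau)=\langle e^{i\tau\omega}g,g\rangle,\qquad
\hat\gamma(u)=\int_{\mathbb R}e^{iu\tau}\gamma(\tau)\,d\tau .
$$
For $t\in[0,1]$, let $P_1(t),P_2(t)$ be complementary rank-one orthogonal projections on $\mathbb C^2$. Let $H_S=\sum_je_jP_j$ and $B=\sum_jb_jP_j$, where $e_j(t)$ and $b_j(t)$ are real, and write
$$
\Delta=e_2-e_1,\qquad b=b_2-b_1 .
$$
The evolution is
$$
i\varepsilon\dot U=\big(H_S(t)+\lambda B(t)\otimes\phi(g)+H_R\big)U,\qquad U(0)=1 .
$$

Choose unit vectors $\psi_j(t)\in\operatorname{Ran}P_j(t)$ by Kato's parallel transport $\dot\psi_j=\dot P_j\psi_j$ [2]. Since $P_j\dot P_jP_j=0$,
$$
\dot\psi_1=\kappa\psi_2,\qquad \dot\psi_2=-\bar\kappa\psi_1,\qquad\text{where }\ \kappa=\langle\psi_2,\dot P_1\psi_1\rangle. \tag{1}
$$
Set $v=\kappa/\Delta$ and $q=|v|^2$. The function $q$ is called $q_{1\to2}$ in [1]. We study the transition probability
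$$
p^{\lambda,\varepsilon}(t)=\big\|P_2(t)\,U(t)\,\psi_1(0)\otimes\chi\big\|^2 .
$$

This setting contains both reservoirs of [1].

* At zero temperature, $\mathfrak h=L^2(\mathbb R^3)$ and $\omega$ is multiplication by the dispersion relation.
* At temperature $1/\beta$, the model is defined in the Araki–Woods representation ([3], [4], [1, §6]). There $\mathfrak h=L^2(\mathbb R\times S^2)$ and $\omega$ is multiplication by the first variable $u$. The vector $g$ is obtained from the physical form factor $g_{\rm ph}$ by
$$
g(u,n)=\frac{|u|}{|1-e^{-\beta u}|^{1/2}}\times
\begin{cases} g_{\rm ph}(un),&u>0,\\ -\overline{g_{\rm ph}(-un)},&u<0.\end{cases}
$$
Our $\gamma$ and $\hat\gamma$ are then the functions $\gamma^\beta$ and $\hat\gamma^\beta$ of [1].

### The known result

Joye, Merkli and Spehner [1, §2.5] make the following assumptions:

* $e_j,b_j,P_j\in C^4[0,1]$, and $\Delta$ never vanishes;
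* the first four derivatives of $P_j$ vanish at $0$;
* for some $m>0$, $|\gamma(\tau)|\le C(1+|\tau|)^{-1-m}$, and $\hat\gamma(u)/u^m$ has a finite limit as $u\downarrow0$.

Put $m_1=\min\{m,1\}$ and $\alpha_0=(2m-m_1+2)^{-1}$. Let $L=|\ln\varepsilon|$ if $m=1$, and $L=1$ otherwise. Their theorem states that, for small $\varepsilon$ and $\lambda$, at zero or positive temperature,
$$
p^{\lambda,\varepsilon}(t)=p^{0,\varepsilon}(t)+\frac{\lambda^2}{2\varepsilon}\int_0^tp^{0,\varepsilon}(s)\,b(s)^2\,\hat\gamma(-\Delta(s))\,ds+R, \tag{2}
$$
where
$$
\begin{aligned}
R=O\big(&\varepsilon^3+\lambda\varepsilon^{(3+m_1)/2}L^{1/2}+\lambda^2\varepsilon^{1+m\alpha_0}+\lambda^3\varepsilon^{(1+m_1)/2}L^{1/2}\\
&+\lambda^4\varepsilon^{m_1}L+\lambda^5\varepsilon^{m_1/2}L^{1/2}+\lambda^6\big).
\end{aligned}\tag{3}
$$
It also states that $p^{0,\varepsilon}$ may be replaced by $\varepsilon^2q$ in (2).

I know of no other proof or improvement of this theorem. Related results concern different models: Lindblad evolutions [5, 6], molecules coupled to photons [7], and the Wigner–Weisskopf model [8].

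### What is new

We use weaker hypotheses:

* **(H1)** $P_j\in C^4[0,1]$, $e_j\in C^3[0,1]$, $b_j\in C^2[0,1]$, and $\Delta$ never vanishes.
* **(H2)** $\dot P_1(0)=\ddot P_1(0)=0$.
* **(H3)** $\gamma\in L^1(\mathbb R)$.

By (H1) and (H2), $\kappa,v\in C^3[0,1]$ and $v(0)=\dot v(0)=0$. Define
$$
\sigma=\varepsilon+\lambda^2,\qquad
\rho=\int_0^\infty|\gamma(\tau)|\,\min\{1,\ \varepsilon\tau^2+\lambda^2\tau\}\,d\tau .
$$
By dominated convergence, $\rho\to0$ as $\sigma\to0$.

**Theorem 1.** *Assume (H1)–(H3). There are $C,\sigma_0>0$ such that, for all $\varepsilon>0$ and $\lambda\ge0$ with $\sigma\le\sigma_0$, and all $t\in[0,1]$,*
$$
\Big|p^{\lambda,\varepsilon}(t)-\varepsilon^2q(t)-\frac{\lambda^2\varepsilon}{2}\int_0^tq(s)\,b(s)^2\,\hat\gamma(-\Delta(s))\,ds\Big|
\le C\big(\varepsilon^3+\lambda^4\varepsilon+\lambda^2\varepsilon\rho\big).
$$

**Corollary 2.** *If in addition $|\gamma(\tau)|\le C(1+|\tau|)^{-1-m}$ with $m>0$, then (2) holds with*
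$$
R=O\big(\varepsilon^3+\lambda^2\varepsilon^{1+m\alpha_0}+\lambda^4\varepsilon^{m_1}L\big),
$$
*both as written and with $p^{0,\varepsilon}$ replaced by $\varepsilon^2q$. In particular, all parts of the theorem of [1] hold, and four of the seven terms in (3) can be dropped.*

The error in Theorem 1 is $o(\varepsilon^2+\lambda^2\varepsilon)$ however $\varepsilon$ and $\lambda$ tend to zero. The bound (3) gives this only for $\lambda\ll\varepsilon^{\max\{1/4,(1-m_1)/2\}}$.

Theorem 1 also covers the Ohmic reservoir at positive temperature, where $\hat\gamma(u)$ is proportional to $ue^{-|u|/\omega_D}/(1-e^{-\beta u})$. This function lies in $H^1(\mathbb R)$, so $\gamma\in L^1$. It is excluded in [1] because $\hat\gamma(0)\neq0$.

The main contribution is the proof. We begin as in [1], by factoring out the diagonal dynamics and comparing the solution with its first iterate. Section 2 derives what we need of this reduction. Two short arguments then replace the nine propositions and three corollaries of [1, §§4–5].

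1. In [1], every higher Dyson term is estimated through derivatives of expectations of products of Weyl operators. We instead apply one annihilation operator to the exact solution. This bounds the whole remainder by $C\sigma$ times the transition amplitude itself (Section 3).
2. In [1], the first term is integrated by parts against the free phase, and the derivatives of the reservoir factors are estimated separately using $\hat\gamma(0)=0$. We integrate by parts against the full kernel, which solves a scalar linear ODE. Only integrability of $\gamma$ is then needed (Section 4).

The commutator step is a time-dependent form of the pull-through formula of quantum field theory (see, for example, [9]). The bound on the creation integral in Section 3 is modelled on the basic estimate of quantum stochastic calculus [10].

From now on $\sigma$ is small. All constants are independent of $\varepsilon$, $\lambda$ and the time variables.

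## 2. Factoring out the diagonal dynamics

### Fock space facts

We use only standard facts (see [11, §5.2.1]). Let $N$ be the number operator, and let $\mathcal D=\operatorname{Dom}N^{1/2}$ with its graph norm. The operators $a(f),a^*(f):\mathcal D\to\mathcal F$ have norm at most $\|f\|$. For $\xi,\eta\in\mathcal D$, the commutation relations read
$$
\langle a^*(f)\xi,a^*(h)\eta\rangle=\langle f,h\rangle\langle\xi,\eta\rangle+\langle a(h)\xi,a(f)\eta\rangle. \tag{4}
$$
The Weyl operators $T(f)=\exp(a^*(f)-a(f))$ are unitary and strongly continuous in $f$, and they satisfy
$$
T(f+h)=e^{i\operatorname{Im}\langle h,f\rangle}T(h)T(f),\qquad
a(h)T(f)=T(f)\big(a(h)+\langle h,f\rangle\big). \tag{5}
$$

They are also bounded and strongly continuous on $\mathcal D$. This follows from the second identity in (5), because $\|N^{1/2}\xi\|^2=\sum_n\|a(h_n)\xi\|^2$ for an orthonormal basis $(h_n)$. Consequently $T(h)\xi=\xi+(a^*(h)-a(h))\xi+o(\|h\|)$ for $\xi\in\mathcal D$. For a $C^1$ curve $F$ in $\mathfrak h$, the first identity in (5) then gives
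$$
\frac{d}{dt}T(F)=\big(a^*(\dot F)-a(\dot F)+i\operatorname{Im}\langle\dot F,F\rangle\big)T(F)\quad\text{on }\mathcal D. \tag{6}
$$

### The reduced equations

Put
$$
g_t=\frac{e^{it\omega/\varepsilon}g}{\sqrt2},\qquad a_t=a(g_t),\qquad \Phi_t=a_t+a_t^*,\qquad k(t)=\frac1{2\varepsilon}\gamma(t/\varepsilon).
$$
The function $k$ is continuous, and
$$
\langle g_s,g_r\rangle=\varepsilon k(s-r),\qquad k(-t)=\overline{k(t)},\qquad \|k\|_{L^1}=\tfrac12\|\gamma\|_{L^1}.
$$
The interaction-picture state $\Psi(t)=e^{itH_R/\varepsilon}U(t)\,\psi_1(0)\otimes\chi$ solves
$$
i\varepsilon\dot\Psi=(H_S+\lambda B\otimes\Phi_t)\Psi. \tag{7}
$$

Define $X_j=e^{i\theta_j}T(F_j)$, where
$$
F_j(t)=-\frac{i\lambda}{\varepsilon}\int_0^tb_j(u)g_u\,du,\qquad
\theta_j(t)=-\int_0^t\Big(\frac{e_j}{\varepsilon}+\operatorname{Im}\langle\dot F_j,F_j\rangle\Big)du .
$$
By (6) and (5),
$$
i\varepsilon\dot X_j=(e_j+\lambda b_j\Phi_t)X_j,\qquad
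X_j(t)^*a_rX_j(t)=a_r-i\lambda\int_0^tb_j(u)k(r-u)\,du. \tag{8}
$$

Write $\Psi=\psi_1\otimes X_1x+\psi_2\otimes X_2y$, and let $Y=X_2^*X_1$. By (1) and (8), equation (7) becomes
$$
\dot x=\bar\kappa\,Y^*y,\qquad \dot y=-\kappa\,Yx,\qquad x(0)=\chi,\quad y(0)=0. \tag{9}
$$
The transition probability is $p^{\lambda,\varepsilon}(t)=\|y(t)\|^2$.

The generator of (9) is bounded and skew-adjoint, so its propagator on $\mathcal F\oplus\mathcal F$ is unitary. The generator is also bounded and strongly continuous on $\mathcal D\oplus\mathcal D$. Hence $x,y\in C^1([0,1];\mathcal D)$, which justifies all the computations below.

This construction also gives uniqueness for (7), even among continuous weak solutions. Indeed, such a solution has constant scalar product with each solution constructed from data in $\mathcal D\oplus\mathcal D$, and the values of the latter are dense at each time.

### Two identities

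Apart from unitarity, we use only the following two properties of $Y$:
$$
a_rY(t)=Y(t)\big(a_r+c_r(t)\big),\qquad c_r(t)=i\lambda\int_0^tb(u)k(r-u)\,du, \tag{10}
$$
$$
\varepsilon\dot Y=i\big(\Delta+\lambda^2\nu+\lambda b\,\Phi_t\big)Y,\qquad \nu(t)=2b(t)\int_0^tb_2(u)\operatorname{Im}k(t-u)\,du. \tag{11}
$$
Both follow from (8). For (11), note that $\varepsilon\dot Y=i(\Delta+\lambda b\,X_2^*\Phi_tX_2)Y$. By (H3),
$$
|c_r(t)|\le\int_0^1|\dot c_r|\le C\lambda,\qquad |\nu|\le C .
$$

## 3. The first iterate suffices

The first iterate of (9) is
$$
y_1(t)=-\int_0^t\kappa(s)Y(s)\chi\,ds .
$$
Put $p_1=\|y_1\|^2$.

**Lemma 3.** $\ \sup_t|p^{\lambda,\varepsilon}(t)-p_1(t)|\le C\sigma\,\sup_tp_1(t)$.

*Proof.* Let $M=\sup_t\|y(t)\|\le1$. Fix $r\in[0,1]$ and put $\tilde x=a_rx$ and $\tilde y=(a_r-c_r)y$. Both vanish at $t=0$. By (9) and (10),
$$
\dot{\tilde x}=\bar\kappa\,Y^*\tilde y,\qquad \dot{\tilde y}=-\kappa\,Y\tilde x-\dot c_r\,y .
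$$
This is the unitary evolution (9) with a source term. Duhamel's formula gives
$$
\|a_rx(t)\|\le\int_0^t|\dot c_r|\,\|y\|\le C\lambda M\qquad\text{for all }r,t\in[0,1]. \tag{12}
$$

Put $\xi=x-\chi$ and $z=vY\xi$. By (9), $\|\xi\|+\|\dot\xi\|\le CM$. Since $a_r\chi=0$, (10) and (12) give
$$
\|z(t)\|\le CM,\qquad \|a_rz(t)\|\le C\lambda M. \tag{13}
$$
By (11),
$$
\varepsilon\dot z=i\big(\Delta+\lambda^2\nu+\lambda b\,a_t+\lambda b\,a_t^*\big)z+\varepsilon Y\frac{d}{dt}(v\xi)
=i\kappa Y\xi+i\lambda b\,a_t^*z+O(\sigma M).
$$
We have $\dot y-\dot y_1=-\kappa Y\xi$ and $\varepsilon z=O(\sigma M)$. Integrating the last display therefore yields
$$
y(t)-y_1(t)=\lambda\int_0^tb(s)\,a_s^*z(s)\,ds+O(\sigma M).
$$
By (4) and (13), the squared norm of the integral is
$$
\int_0^t\!\!\int_0^tb(s)b(r)\Big[\varepsilon k(s-r)\langle z(s),z(r)\rangle+\langle a_rz(s),a_sz(r)\rangle\Big]dr\,ds\le C(\varepsilon+\lambda^2)M^2 .
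$$
Since $\lambda\sqrt\sigma\le\sigma$, we obtain $\|y-y_1\|\le C\sigma M$.

For small $\sigma$ this implies $M\le2\sup_t\|y_1(t)\|$. The lemma follows from $|p^{\lambda,\varepsilon}-p_1|\le\|y-y_1\|\,(\|y\|+\|y_1\|)$. ∎

## 4. Computing the first iterate

**Lemma 4.** *Uniformly for $s\in(0,1]$,*
$$
\dot p_1(s)=\varepsilon^2\dot q(s)+\frac{\lambda^2\varepsilon}{2}\,q(s)\,b(s)^2\,\hat\gamma(-\Delta(s))+O(\varepsilon\sigma^2+\lambda^2\varepsilon\rho).
$$

*Proof.* Fix $s$. We work with functions of $r\in[0,s]$, and a prime denotes $d/dr$. Put
$$
G(r)=\langle Y(s)\chi,Y(r)\chi\rangle,\qquad I[f]=\int_0^sf(r)G(r)\,dr .
$$
Then $|G|\le1$, $G(s)=1$, and
$$
\dot p_1(s)=2\operatorname{Re}\big(\overline{\kappa(s)}\,I[\kappa]\big). \tag{14}
$$
We use the submultiplicative norm $\|f\|_*=\sup|f|+\int_0^s|f'|$, and write $O_*$ for bounds in this norm. Note that $|I[f']|\le\|f\|_*$.

**Step 1: an ODE for $G$.** By (10), $a_rY(t)\chi=c_r(t)Y(t)\chi$. Hence (11) gives $\varepsilon G'=DG$, where
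$$
D(r)=i\Delta(r)+i\lambda^2\nu(r)+i\lambda b(r)\big(c_r(r)+\overline{c_r(s)}\big).
$$
Insert the definitions of $c_r$ and $\nu$, and use $b_2-b=b_1$. This gives $D=i\Delta+\lambda^2bJ$, with
$$
J(r)=\int_0^{s-r}b(r+u)k(u)\,du+2i\int_0^rb_1(r-u)\operatorname{Im}k(u)\,du .
$$
In particular, $D(s)$ is purely imaginary. Differentiating $J$ gives
$$
J'(r)=-b(s)k(s-r)+2ib_1(0)\operatorname{Im}k(r)+\tilde J(r), \tag{15}
$$
where $\tilde J$ is defined like $J$ with $b',b_1'$ in place of $b,b_1$.

Since $\|k\|_{L^1}\le C$, (15) shows that $J=O_*(1)$. Since $b_j\in C^2$, the same argument shows that $\tilde J=O_*(1)$. For small $\lambda$, $|D|$ is therefore bounded away from zero and $1/D=O_*(1)$. Moreover,
$$
\frac1D=-\frac i\Delta+\lambda^2\frac{bJ}{\Delta^2}+O_*(\lambda^4), \tag{16}
$$
the remainder being $-\lambda^4b^2J^2/(\Delta^2D)$.

**Step 2: integration by parts.** Since $G=\varepsilon G'/D$, every $f\in C^1$ satisfies
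$$
I[f]=\varepsilon\Big[\frac{fG}{D}\Big]_0^s-\varepsilon I\big[(f/D)'\big],\qquad\text{and hence}\qquad |I[f]|\le C\varepsilon\|f\|_*. \tag{17}
$$
Put $w=\kappa b/\Delta^2$. Apply (17) and (16) to $f=\kappa$ and to $f=v'$, both of which vanish at $0$:
$$
I[\kappa]=\varepsilon\frac{\kappa(s)}{D(s)}+i\varepsilon I[v']-\lambda^2\varepsilon\,I[(wJ)']+O(\lambda^4\varepsilon),
$$
$$
I[v']=-i\varepsilon\frac{v'(s)}{\Delta(s)}+i\varepsilon I\big[(v'/\Delta)'\big]+O(\lambda^2\varepsilon).
$$
The function $(v'/\Delta)'$ is $C^1$ and independent of $\varepsilon$ and $\lambda$. So $I[(v'/\Delta)']=O(\varepsilon)$ by (17), and
$$
I[\kappa]=\varepsilon\frac{\kappa(s)}{D(s)}+\varepsilon^2\frac{v'(s)}{\Delta(s)}-\lambda^2\varepsilon\,I[(wJ)']+O(\varepsilon\sigma^2). \tag{18}
$$

**Step 3: the reservoir term.** Let $\ell(\tau)=\min\{1,\ \varepsilon\tau+\varepsilon\tau^2+\lambda^2\tau\}$. Since $\tau\le1+\tau^2$, we have $\int_0^\infty|\gamma|\,\ell\le C(\varepsilon+\rho)$. By (15),
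$$
(wJ)'(r)=-b(s)w(r)k(s-r)+2ib_1(0)w(r)\operatorname{Im}k(r)+(w'J+w\tilde J)(r).
$$
We apply $I$ to each of the three terms.

The third term is $O_*(1)$, so it contributes $O(\varepsilon)$ by (17).

Since $|w(r)|\le Cr$, the second term contributes at most $C\int_0^{s/\varepsilon}\varepsilon\tau|\gamma(\tau)|\,d\tau\le C\int_0^\infty|\gamma|\,\ell$.

For the first term, substitute $r=s-\varepsilon\tau$ and extend $wG$ by zero to $r<0$. Its contribution is
$$
-\frac{b(s)}2\int_0^\infty\gamma(\tau)\,(wG)(s-\varepsilon\tau)\,d\tau .
$$
For $0\le\tau\le s/\varepsilon$, the ODE for $G$ gives
$$
\Big|\frac d{d\tau}\Big(e^{i\Delta(s)\tau}G(s-\varepsilon\tau)\Big)\Big|\le|i\Delta(s)-D(s-\varepsilon\tau)|\le C(\varepsilon\tau+\lambda^2).
$$
Since $G(s)=1$, $|G|\le1$ and $w$ is Lipschitz, it follows that
$$
\big|(wG)(s-\varepsilon\tau)-w(s)e^{-i\Delta(s)\tau}\big|\le C\ell(\tau).
$$
This also holds for $\tau>s/\varepsilon$, because then $|w(s)|\le Cs\le C\min\{1,\varepsilon\tau\}$. Altogether,
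$$
I[(wJ)']=-\frac{b(s)w(s)}2\int_0^\infty\gamma(\tau)e^{-i\Delta(s)\tau}\,d\tau+O(\varepsilon+\rho). \tag{19}
$$

Now insert (18) and (19) into (14). The term $\varepsilon|\kappa(s)|^2/D(s)$ is purely imaginary and drops out. The other two terms give the stated formula, because
$$
2\operatorname{Re}\frac{\bar\kappa v'}{\Delta}=q',\qquad \bar\kappa\,b\,w=q\,b^2,\qquad
2\operatorname{Re}\int_0^\infty\gamma(\tau)e^{-i\Delta\tau}\,d\tau=\hat\gamma(-\Delta).\qquad ∎
$$

## 5. Proofs of Theorem 1 and Corollary 2

*Proof of Theorem 1.* Integrate Lemma 4, using $p_1(0)=q(0)=0$:
$$
p_1(t)=\varepsilon^2q(t)+\frac{\lambda^2\varepsilon}2\int_0^tq\,b^2\,\hat\gamma(-\Delta)\,ds+O(\varepsilon\sigma^2+\lambda^2\varepsilon\rho).
$$
Both $|\hat\gamma|$ and $\rho$ are at most $\|\gamma\|_{L^1}$, so $p_1=O(\varepsilon\sigma)$. Lemma 3 then gives $p^{\lambda,\varepsilon}-p_1=O(\varepsilon\sigma^2)$. Finally, $\varepsilon\sigma^2\le2(\varepsilon^3+\lambda^4\varepsilon)$. ∎

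*Proof of Corollary 2.* Let $\theta=m\alpha_0$, so that $0<\theta\le1$ and $2\theta<m$. For $\varepsilon\le1$,
$$
\min\{1,\ \varepsilon\tau^2+\lambda^2\tau\}\le(\varepsilon\tau^2)^\theta+\lambda^2\tau\,\mathbf 1_{\{\tau\le1/\varepsilon\}} .
$$
Integrating against $(1+\tau)^{-1-m}$ gives
$$
\rho\le C\big(\varepsilon^{m\alpha_0}+\lambda^2\varepsilon^{m_1-1}L\big).
$$
Also $\varepsilon\le\varepsilon^{m_1}L$ for small $\varepsilon$. Theorem 1 therefore gives (2), with $\varepsilon^2q$ in place of $p^{0,\varepsilon}$ and with the stated remainder.

Theorem 1 at $\lambda=0$ gives $p^{0,\varepsilon}=\varepsilon^2q+O(\varepsilon^3)$, uniformly on $[0,1]$. Passing between the two versions of (2) thus costs $O(\varepsilon^3+\lambda^2\varepsilon^2)$, which is contained in that remainder. ∎
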